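\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mfA}{\mathfrak A}
\newcommand{\mfB}{\mathfrak B}
\newcommand{\mfG}{\mathfrak G}
\newcommand{\mfX}{\mathfrak X}
\newcommand{\FPC}{\mathrm{FPC}}
\newcommand{\FPR}{\mathrm{FPR}}
\newcommand{\FOR}{\mathrm{FOR}}
\newcommand{\IM}[1]{\equiv^{\mathrm{IM}}_{#1}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\title{How many variables does rank logic need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"adel and Pakusa proved that rank logic with a separate operator for each
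prime does not capture polynomial time. Lichter, and then Dawar, Gr\"adel and
Lichter, extended this to uniform rank logic and to all linear-algebraic
operators over finite fields. The resulting lower bound on the number of
variables is sub-logarithmic in the size of the structures.

Our first main result is that these logics, even with all primes available,
need $\Omega(n^{1/3})$ variables to define a polynomial-time property of
$n$-vertex graphs, and $\Omega(n^{1/2})$ variables for ternary structures. The
same bounds hold for the dimension of the invertible-map test. The proof
constructs Cai--F\"urer--Immerman structures over $\Z_q$, on cubic graphs with
only $O(q)$ vertices, whose twist is invisible with $\Omega(q)$ variables.

Our second main result is that both bounds are optimal, up to constant
factors, for structures with Abelian colours of arbitrary size. In particular,
no construction of this kind can give the linear lower bound that is known for
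counting logic.
\end{abstract}

\section{Introduction}

A candidate for a logic for polynomial time may miss its target narrowly or by
a wide margin. Fixed-point logic with counting ($\FPC$) misses it as widely as
possible: Cai, F\"urer and Immerman~\cite{CFI} found a polynomial-time property
of graphs that requires a linear number of variables. Rank logic misses the
target too, but the known proofs leave open that $\log n$ variables might
identify every graph with $n$ vertices. In this paper we show that polynomially
many variables are necessary, and we determine their exact order of magnitude
for structures with Abelian colours.

\subparagraph*{Rank logic}
Rank logic $\FPR$ adds to $\FPC$ an operator for the matrix rank over $\F_p$,
one for each prime $p$~\cite{DGHL}. Gr\"adel and Pakusa~\cite{GP} showed that
on suitable CFI-structures over $\F_p$ the operators for all other primes add
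nothing to $\FPC$. They concluded that $\FPR$ does not capture polynomial time,
and that it is weaker than the logic $\FPR^*$ in which the prime is an argument
of the operator. Lichter~\cite{Li} separated $\FPR^*$ from polynomial time by
means of CFI-structures over the rings $\Z_{2^i}$.

\subparagraph*{Invertible-map equivalences}
The invertible-map equivalences of Dawar and Holm~\cite{DH} bound the power of
all linear-algebraic operators at once. We write $\IM k$ for the version with
$k$ pebbles and all primes. Dawar, Gr\"adel and Pakusa~\cite{DGP} extended the
result of~\cite{GP} to these equivalences, provided that one prime is omitted.
They also noted that polylogarithmic $k$ had not been ruled out as a complete
isomorphism test. Dawar, Gr\"adel and Lichter~\cite{DGL} proved that no constant
$k$ suffices, even with all primes. Their structures have size
super-exponential in $k$. They contrasted this with the linear bound
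of~\cite{CFI} and asked whether it can be improved.

We obtain the following answers.
\begin{enumerate}[(a)]
\item There are non-isomorphic $\IM k$-equivalent graphs with $O(k^3)$
vertices, and such ternary structures with $O(k^2)$ elements
(Theorem~\ref{thm:im}). This gives polynomial lower bounds on the number of
variables in $\FPR^*$ (Theorem~\ref{thm:fpr}).
\item Among structures with Abelian colours, which include the CFI-structures
over all finite Abelian groups on ordered base graphs, these sizes are optimal
up to constant factors (Theorem~\ref{thm:upper}).
\end{enumerate}
The lower bounds hold for plain graphs and structures. We do not prove matching
upper bounds without the assumption of Abelian colours.

\medskip
Here is the idea behind (a). Let $q$ be a power of $p$. An isomorphism between
two CFI-structures over $\Z_q$ is a flow with prescribed charges at the vertices
of the base graph. No such flow exists if the total charge is $q/p$. We look
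instead for a formal $\F_p$-linear combination of flows that appears to be a
solution on every small set of edges. This follows the idea of Lichter's
blurers~\cite{Li}, and we borrow his term. The new point is the construction.
We regard the inspected edges as faults in a network and combine several
approximate solutions into a \emph{committee}. This multiplies the total charge
by $p$, and roughly raises the probability of failure to the $p$-th power. When
the charge has reached $N$, the probability of failure is therefore at most
$e^{-N}$. A charge linear in the size of the graph then allows a union bound
over all small sets of edges.

Several ingredients have precedents elsewhere. Beame and Riis~\cite{BR}
recursively constructed formal bijections modulo $p$ between sets whose sizes
differ by a power of $p$. Committees and their recursive use are standard in
distributed computing~\cite{Br,HM}, and the amplification followed by a union
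bound goes back to Valiant~\cite{Va}. To avoid logarithmic losses we let a group
act on itself from both sides, as in the left-right Cayley complexes
of~\cite{DELLM}.

\section{Rank logic and the invertible-map game}

All structures are finite and relational, and $[m]=\{1,\dots,m\}$. We use the
two-sorted logics of~\cite{GP}. Thus $\FOR$ is first-order logic with counting
and rank operators, $\FOR_p$ is its fragment with rank over $\F_p$ only, and
$\FOR_p\le\FOR\le\FPR\le\FPR^*$. When we count variables we count those that
range over the universe. Our lower bounds allow any number of numeric
variables.

\paragraph*{The game}
The $k$-pebble invertible-map game~\cite{DH} is played on structures $\mfA$ and
$\mfB$ of equal size. For $O\subseteq A^m\times A^m$ let $M_O$ be its
characteristic matrix. In each round Spoiler chooses a prime $\ell$ and picks up
$2m\le k$ pairs of pebbles. Duplicator supplies partitions of $A^m\times A^m$
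and $B^m\times B^m$, a bijection $O\mapsto O'$ between their blocks, and an
invertible matrix $T$ over $\F_\ell$ such that
\[ T M_O=M_{O'}T\qquad\text{for all blocks }O. \]
Spoiler chooses a block $O$ and places the pebbles on a tuple of $O$ and a tuple
of $O'$. He wins if Duplicator cannot move, or if the pebbles do not define a
partial isomorphism. We write $\mfA\IM k\mfB$ if Duplicator can play forever.

The relation $\IM k$ is equivalence in the infinitary $k$-variable logic with
all linear-algebraic operators over finite fields~\cite{DGP}. In particular,
\begin{equation}\label{eq:fpr}
\text{every $\FPR^*$-sentence with $k$ variables is invariant under }\IM{O(k)}.
\end{equation}
This follows from the usual unfolding of fixed points and elimination of numeric
variables on structures of a given size; see~\cite{DH,DGP}. A matrix with
numeric indices becomes a block matrix, and its rank is preserved when all
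blocks are conjugated simultaneously.

\paragraph*{Abelian colours}
Following~\cite{AGGP}, we consider structures with explicitly given Abelian
groups on their colour classes. A structure has \emph{Abelian colours} if its
universe is partitioned into classes $C_1,\dots,C_m$, a finite Abelian group
$\Gamma_i$ acts regularly on each $C_i$, and the signature has a name for each
class and for the graph of each $\gamma\in\Gamma_i$. The other relations are
arbitrary, and the classes may have any size.

\paragraph*{Group algebras}
Let $q$ be a power of a prime $p$, let $\Gamma=\Z_q^E$ for a finite set $E$, and
let $\F$ be a field. The group algebra $\F[\Gamma]$ consists of the sums
$f=\sum_x f(x)[x]$, with $[x][y]=[x+y]$. The \emph{mass} of $f$ is
$\sum_x f(x)$. For $S\subseteq E$, the restriction $x\mapsto x|_S$ induces a
ring homomorphism $f\mapsto f|_S$ to $\F[\Z_q^S]$. If $f\in\F_p[\Gamma]$ has
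mass $c$, then $f^q=\sum_x f(x)^q[qx]=c$. Hence every element of non-zero mass is
a unit, and $f^{-1}=f^{q-1}$ if $c=1$.

\section{Lower bounds over all prime fields}

This section establishes the following two results.

\begin{theorem}\label{thm:im}
There is a constant $c>0$ such that for all sufficiently large $n$ there are
\begin{enumerate}[(a)]
\item non-isomorphic graphs with at most $n$ vertices that are
$\IM k$-equivalent for $k=\lfloor cn^{1/3}\rfloor$;
\item non-isomorphic structures of a fixed signature of arity three, with at
most $n$ elements, that are $\IM k$-equivalent for $k=\lfloor cn^{1/2}\rfloor$.
\end{enumerate}
Both pairs have expansions with Abelian colours that are still equivalent.
\end{theorem}

\begin{theorem}\label{thm:fpr}
There is a polynomial-time property of graphs such that every $\FPR^*$-sentence
that defines it on the graphs with at most $n$ vertices has $\Omega(n^{1/3})$
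variables. For ternary structures the same holds with $\Omega(n^{1/2})$.
\end{theorem}

We derive both from a theorem on CFI-structures, which we define first. Let
$G=(V,E)$ be a connected cubic graph with ordered vertices and edges, and orient
each edge towards its larger end. Let $q$ be a power of $p$ and put
$\Gamma=\Z_q^E$. For $x\in\Gamma$ let $\partial x\in\Z_q^V$ give the outflow
minus the inflow at each vertex, and let $H=\ker\partial$. For $\tau\in\Z_q^V$
put $|\tau|=\sum_v\tau_v$. The image of $\partial$ consists of the $\tau$ with
$|\tau|=0$. If $e_1<e_2<e_3$ are the edges at $v$, then $(\partial x)_v=\tau_v$
is an equation in $x_{e_1},x_{e_2},x_{e_3}$, which we call the \emph{equation
at $v$}.

\begin{itemize}
\item The structure $\mfA_\tau$ has universe $E\times\Z_q$. It carries the
preorder induced by the order on $E$, the cycle relation
$\{((e,a),(e,a+1))\}$, and a ternary relation. The latter contains
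$((e_1,a_1),(e_2,a_2),(e_3,a_3))$ whenever $e_1<e_2<e_3$ are the edges at a
vertex and $(a_1,a_2,a_3)$ satisfies the equation there.
\item The graph $\mfG_\tau$ has three classes $\{(e,i,a):a\in\Z_q\}$,
$i=0,1,2$, for each $e\in E$. They are joined by the paths
$(e,0,a),(e,1,a),(e,2,a),(e,0,a+1)$. For each $v\in V$ there is a class
$\{(v,a_1,a_2):a_1,a_2\in\Z_q\}$. Its member $(v,a_1,a_2)$ is adjacent to
$(e_i,0,a_i)$ for $i=1,2,3$, where $a_3$ is determined by the equation at $v$.
Each class has a new \emph{marker} vertex adjacent to all its members. The
markers form a path in a fixed order. The first marker has two pendant
neighbours, and every other marker has one.
\end{itemize}

Their sizes are $\Theta(|V|q)$ and $\Theta(|V|q^2)$. Naming the classes and the
translations on them, with markers and pendant vertices as singleton classes,
gives expansions with Abelian colours. We let $\mfX_\tau$ stand for any one of
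these four families.

\begin{theorem}\label{thm:main}
Fix a prime $p$. For every sufficiently large power $q$ of $p$ there is a cubic
graph $G_q$ with $\Theta(q)$ vertices, computable in time polynomial in $q$, over
which the following holds whenever $|\tau|=q/p$:
\begin{enumerate}[(a)]
\item $\mfX_0\not\cong\mfX_\tau$;
\item $\mfX_0\IM k\mfX_\tau$ for some $k=\Omega(q)$;
\item an $\FOR_p$-sentence with $O(q)$ variables distinguishes $\mfA_0$ from
$\mfA_\tau$.
\end{enumerate}
The implied constants depend only on $p$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:im} and~\ref{thm:fpr}]
Take $p=2$. The structures $\mfA_\tau$ and $\mfG_\tau$ over $G_q$ have sizes
$\Theta(q^2)$ and $\Theta(q^3)$. Theorem~\ref{thm:im} follows by choosing the
largest $q$ for which the size is at most $n$.

For Theorem~\ref{thm:fpr}, consider the property of being isomorphic to $\mfG_0$
over some $G_q$. To decide it, try every $q\le n$. Identify the classes from the
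markers, choose an origin in each edge cycle, check that the graph has the form
$\mfG_\tau$, and test whether $|\tau|=0$ (see (C4) below). This takes polynomial
time, and~\eqref{eq:fpr} gives the lower bound. The argument for $\mfA_0$ is the
same.
\end{proof}

We now prove parts (a) and (b) of Theorem~\ref{thm:main}; part (c) is proved in
Section~\ref{sec:upper}. We first reduce (b) to the existence of a single element
of $\F_p[\Gamma]$. We then introduce two operations on such elements, and finally
apply them recursively on a suitable base graph.

\paragraph*{A sufficient condition for equivalence}
The universe $U$ of $\mfX_\tau$ does not depend on $\tau$. The group $\Gamma$
acts on it by adding $x_e$ to each coordinate that belongs to the edge $e$.
The following properties hold.
\begin{enumerate}[({C}1)]
\item Each $a\in U$ has a support $\supp(a)\subseteq E$ of size at most two, such
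that $x\cdot a=a$ exactly when $x$ vanishes on $\supp(a)$. The support of a tuple
is the union of the supports of its entries.
\item Each $x\in\Gamma$ is an isomorphism from $\mfX_\tau$ to
$\mfX_{\tau+\partial x}$.
\item Changing $\tau_v$ can affect the atomic type of a tuple only if its support
contains all three edges at $v$.
\item $\mfX_\tau\cong\mfX_{\tau'}$ exactly when $|\tau|=|\tau'|$.
\end{enumerate}
The first three are immediate. For (C4), note that an isomorphism preserves the
classes of edges and vertices of $G$. In $\mfG_\tau$ this is because the markers
are the neighbours of the vertices of degree one, and they form a path with a
distinguished end. The isomorphism therefore rotates the cycle of each edge $e$
by some $x_e$, and the equations force $\partial x=\tau'-\tau$. The converse is
(C2). This proves Theorem~\ref{thm:main}(a).

Let $K$ be an integer such that for every $S\subseteq E$ with $|S|\le K$, the
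graph $G-S$ has a component with more than $|V|/2$ vertices. We call such sets
\emph{small} and this component the \emph{giant} of $S$. Let $\one_v$ be the unit
vector at $v$. For small $S$, choose $v$ in its giant and define the set of
\emph{local solutions}
\[ \Sol_\tau(S)=\{x|_S : x\in\Gamma,\ \partial x=\tau-|\tau|\one_v\}. \]
This set does not depend on $v$, since any two vertices of the giant are joined by
a path that avoids $S$. It is a coset of $H|_S$. If $S\subseteq S'$ are small, then
the giant of $S'$ lies in that of $S$, so $\Sol_\tau(S')$ restricts onto
$\Sol_\tau(S)$. Moreover,
\begin{equation}\label{eq:sol}
\Sol_\tau(S)+\Sol_{\tau'}(S)=\Sol_{\tau+\tau'}(S),\qquad
x|_S\in\Sol_{\partial x}(S).
\end{equation}

\begin{definition}
A \emph{$K$-blurer} for $\tau$ is an element $\sigma\in\F_p[\Gamma]$ of mass one
such that $\sigma|_S$ is supported on $\Sol_\tau(S)$ for every small $S$.
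\end{definition}

\begin{lemma}\label{lem:unit}
Suppose that $\tau$ has a $K$-blurer, and let $k=\lfloor K/8\rfloor$. Let $\ell$
be a prime, let $P\subseteq E$ with $|P|\le2k$, and let $y\in\Sol_\tau(P)$. Then
there are a finite field $\F$ of characteristic $\ell$ and a unit
$f\in\F[\Gamma]$ such that, whenever $|S|\le 2k$, the element $f|_{P\cup S}$ is
supported on
\[ Y(S)=\{z\in\Sol_\tau(P\cup S): z|_P=y\}. \]
\end{lemma}

\begin{proof}
Let $H_P=\{h\in H:h|_P=0\}$. Whenever $P\cup S$ is small, $Y(S)$ is a coset of
$H_P|_{P\cup S}$, and these cosets restrict onto each other.

First let $\ell=p$. Split the blurer as $\sigma=\sum_z\sigma_z$, where $\sigma_z$
collects the terms with $x|_P=z$. Some $\sigma_z$ has non-zero mass. This mass is
the coefficient of $z$ in $\sigma|_P$, so $z\in\Sol_\tau(P)$. Choose $h\in H$ with
$z+h|_P=y$. Then $f=[h]\sigma_z$ is a unit. It has the required supports, because
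$\sigma_z|_{P\cup S}$ is the part of $\sigma|_{P\cup S}$ that lies over $z$.

Now let $\ell\ne p$. Choose $x_0\in\Gamma$ with $x_0|_P=y$. By~\eqref{eq:sol} we
may replace $\tau$ by $\tau-\partial x_0$ and multiply the result by $[x_0]$. So
assume $y=0$. Let $\F$ contain a primitive $q$-th root of unity $\zeta$. We define
$f$ on the subgroup $\Z_q^{E\setminus P}$ through its Fourier coefficients
$\hat f(\chi)=\sum_xf(x)\zeta^{\langle\chi,x\rangle}$, where
$\chi\in\Z_q^{E\setminus P}$.

Suppose that $\eta\in\Z_q^{E\setminus P}$ annihilates $H_P$ and vanishes outside a
set $S$ of size at most $6k$. Then $\omega(\eta)=\langle\eta,z\rangle$, for
$z\in Y(S)$, depends neither on $z$ nor on $S$. Call $\chi$ \emph{sparse} if it has
at most $2k$ non-zero entries. Call two sparse vectors equivalent if their
difference annihilates $H_P$, and choose a representative in each class. For a
sparse $\chi$ with representative $\chi_0$ put
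$\hat f(\chi)=\zeta^{\omega(\chi-\chi_0)}$. For all other $\chi$ put
$\hat f(\chi)=1$. No Fourier coefficient is zero, so $f$ is a unit.

Three sparse vectors have at most $6k$ non-zero positions altogether. Hence
$\hat f(\chi')=\zeta^{\omega(\chi'-\chi)}\hat f(\chi)$ for equivalent $\chi,\chi'$.
Let $S\subseteq E\setminus P$ with $|S|\le2k$, and let $z\in Y(S)$. We obtain
\[ \hat f(\chi+\eta)=\zeta^{\langle\eta,z\rangle}\hat f(\chi) \]
for all $\chi\in\Z_q^S$ and all $\eta\in\Z_q^S$ that annihilate $H_P$. By Fourier
inversion on $\Z_q^S$, every $x$ in the support of $f|_S$ satisfies
$\langle\eta,x\rangle=\langle\eta,z\rangle$ for all these $\eta$. This means that
$x\in(z+H_P)|_S$, as required.
\end{proof}

\begin{lemma}\label{lem:game}
If $\tau$ has a $K$-blurer, then $\mfX_0\IM k\mfX_\tau$ for $k=\lfloor K/8\rfloor$.
\end{lemma}

\begin{proof}
Duplicator maintains the following invariant for the pebbled tuples: there is an
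$x\in\Gamma$ with $\bar b=x\cdot\bar a$ and $x|_P\in\Sol_\tau(P)$, where
$P=\supp(\bar a)$. It holds initially and survives the removal of pebbles. We may
choose $x$ with $\partial x=\tau-|\tau|\one_v$ for a vertex $v$ in the giant of
$P$. Some edge at $v$ lies outside $P$, so by (C2) and (C3) the pebbles define a
partial isomorphism.

Suppose that Spoiler chooses $\ell$ and picks up $2m$ pairs, leaving $\bar a$ and
$\bar b$. Let $P$ and $x$ be as in the invariant, and apply Lemma~\ref{lem:unit}
with $y=x|_P$. On both sides Duplicator partitions $U^m\times U^m$ into
$H_P$-orbits. All tuples in an orbit $O$ have the same support $S$. She maps $O$
to $O'=z\cdot O$, where $z\in Y(S)$. This does not depend on $z$, and it permutes
the orbits with support $S$. Any tuple of $O$ is mapped to any tuple of $O'$ by
some member of $Y(S)$. So every move of Spoiler preserves the invariant.

Let $T$ be the matrix by which $f$ acts on $\F^{U^m}$. It is invertible, and
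\[
(TM_O)(\bar u,\bar w)=\sum_x f(x)\,M_O((-x)\cdot\bar u,\bar w),\qquad
(M_{O'}T)(\bar u,\bar w)=\sum_x f(x)\,M_{O'}(\bar u,x\cdot\bar w).
\]
Both sums vanish unless $\supp(\bar u\bar w)=S$. In that case group the terms by
$z=x|_{P\cup S}$. Only $z\in Y(S)$ contribute, and for these the two matrix entries
agree because $z\cdot O=O'$. Thus $TM_O=M_{O'}T$ for all $O$. By the
Noether--Deuring theorem, tuples of matrices over $\F_\ell$ that are simultaneously
similar over an extension field are simultaneously similar over $\F_\ell$. So
Duplicator has a legal move.
\end{proof}

\paragraph*{Chains and committees}
A \emph{node} $c$ consists of a vector $\tau_c\in\Z_q^V$ and an element
$\sigma_c\in\F_p[\Gamma]$ of mass one. Its \emph{charge} is $|\tau_c|$. A
\emph{link} between nodes $c,c'$ of opposite charge is an element
$s\in\F_p[\Gamma]$ of mass one that is supported on
$\{x:\partial x=\tau_c+\tau_{c'}\}$.

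Fix a small set $S$. A node $c$ is \emph{sound} if $\sigma_c|_S$ is supported on
$\Sol_{\tau_c}(S)$. A link $s$ between $c$ and $c'$ is \emph{sound} if both ends
are sound and
\[ s|_S=\sigma_c|_S\cdot\sigma_{c'}|_S. \]
Our aim is a node of charge $q/p$ that is sound for all small sets. The two
constructions below do not depend on $S$.

\begin{lemma}\label{lem:chain}
Let $L$ be odd, and let $s_i$ be a link between $c_{i-1}$ and $c_i$ for
$i\in[L]$. Then $s_1s_2^{-1}s_3\cdots s_{L-1}^{-1}s_L$ is a link between $c_0$ and
$c_L$. It is sound if all $s_i$ are sound.
\end{lemma}

\begin{proof}
The element $s_i^{-1}=s_i^{q-1}$ is supported on
$\{x:\partial x=-\tau_{c_{i-1}}-\tau_{c_i}\}$. Both claims follow by telescoping.
\end{proof}

A \emph{committee} consists of $2p-1$ nodes $v_1,\dots,v_{2p-1}$ of some charge
$N$, called \emph{holes}, of $p-1$ nodes $u_1,\dots,u_{p-1}$ of charge $-N$, called
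\emph{pigeons}, and of a link $s_{a,i}$ between each $u_a$ and each $v_i$. In what
follows $I$ ranges over the $p$-element subsets of $[2p-1]$. Put
\[ A_I=\frac1{(p-1)!}\sum_{\pi}\ \prod_{a=1}^{p-1}s_{a,\pi(a)}, \]
where $\pi$ ranges over the bijections from $[p-1]$ to $[2p-1]\setminus I$. The
committee defines a node $c$ of charge $pN$ by
\[ \tau_c=\sum_a\tau_{u_a}+\sum_i\tau_{v_i},\qquad
\sigma_c=\sum_I A_I\prod_{i\in I}\sigma_{v_i}. \]
Let $c'$ be a second committee, with holes of charge $-N$, whose data we mark by
primes. Given \emph{cross links} $s_i$ between $v_i$ and $v'_i$ for all $i$, put
\[ s=\sum_I A_IA'_I\prod_{i\in I}s_i. \]
Both $\sigma_c$ and $s$ have mass $\binom{2p-1}{p}\equiv1\pmod p$. In each product
of links in the expansion of $s$, every member of the two committees is an end of
exactly one factor. Hence $s$ is a link between $c$ and $c'$. It is built from
$(2p-1)^2$ \emph{constituent} links $s_{a,i}$, $s'_{a,i}$ and $s_i$.

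\begin{lemma}\label{lem:committee}
If $s$ is not sound, then there are $p$ unsound constituent links with pairwise
disjoint ends.
\end{lemma}

\begin{proof}
Suppose that there are no such $p$ links. Arrange the constituent links in an
array. It has a column for each $i\in[2p-1]$, a row for each pigeon of either
committee, and a separate row for each cross link. Links in distinct rows and
columns have disjoint ends. By K\H{o}nig's theorem, at most $p-1$ rows and columns
cover all unsound links. We may replace the row of a cross link by its column.
The cover then consists of sets $W,W'\subseteq[p-1]$ of pigeons and a set $J$ of
columns, with
\[ |W|+|W'|+|J|\le p-1. \]
Each pigeon outside the cover has a sound link in a column outside $J$. Each hole
in a column outside $J$ has a sound cross link. So all these members are sound.

From now on we compute in $\F_p[\Z_q^S]$. Put
$e_{a,i}=s_{a,i}/(\sigma_{u_a}\sigma_{v_i})$ and
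$e_i=s_i/(\sigma_{v_i}\sigma_{v'_i})$. These quotients equal $1$ outside the cover.
Let $\Pi$ be the product of the elements $\sigma$ of all members of $c$, and let
$B_I=\frac1{(p-1)!}\sum_\pi\prod_a e_{a,\pi(a)}$. Define $\Pi'$ and $B'_I$ in the
same way for $c'$. Then
\begin{equation}\label{eq:normal}
\sigma_c=\Pi\sum_IB_I,\qquad
s=\Pi\,\Pi'\sum_IB_IB'_I\prod_{i\in I\cap J}e_i.
\end{equation}

Let $\mathcal M$ be the set of matchings $\varphi\subseteq[p-1]\times[2p-1]$ that
match all of $W$ and contain only pairs $(a,i)$ with $a\in W$ or $i\in J$. Group the
bijections $\pi$ according to the set $\varphi\in\mathcal M$ of their pairs that
meet the cover. A given $\varphi$ occurs exactly when $I$ avoids $\im\varphi$ and
contains $J\setminus\im\varphi$, and it then occurs $(p-1-|\varphi|)!$ times. Thus
\begin{equation}\label{eq:junta}
B_I=\sum_{\varphi\in\mathcal M}w_\varphi\cdot
\one\big[I\cap(J\cup\im\varphi)=J\setminus\im\varphi\big],\qquad
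w_\varphi=\frac{(p-1-|\varphi|)!}{(p-1)!}\prod_{(a,i)\in\varphi}e_{a,i}.
\end{equation}
Note that $|\im\varphi\setminus J|\le|W|$. The same formula holds for $B'_I$, with
a set $\mathcal M'$ and weights $w'_{\varphi'}$.

If $Z\subseteq[2p-1]$ has at most $p-1$ elements, then every function $F$ on the
subsets of $Z$, with values in an $\F_p$-vector space, satisfies
\begin{equation}\label{eq:lucas}
\sum_I F(I\cap Z)=F(\emptyset).
\end{equation}
Indeed, a subset of $Z$ of size $j$ occurs $\binom{p+(p-1-|Z|)}{p-j}$ times. By
Lucas' theorem this is $1$ modulo $p$ for $j=0$, and $0$ for $1\le j\le|Z|$.

Substitute~\eqref{eq:junta} into~\eqref{eq:normal}. For fixed $\varphi$ and
$\varphi'$, the summand depends only on the intersection of $I$ with
$J\cup\im\varphi\cup\im\varphi'$. This set has at most $|J|+|W|+|W'|\le p-1$
elements. By~\eqref{eq:lucas}, only the matchings whose image contains $J$ survive:
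\[
\sigma_c=\Pi\sum_{\substack{\varphi\in\mathcal M\\ J\subseteq\im\varphi}}w_\varphi,
\qquad
\sigma_{c'}=\Pi'\sum_{\substack{\varphi'\in\mathcal M'\\ J\subseteq\im\varphi'}}
w'_{\varphi'},
\qquad s=\sigma_c\sigma_{c'}.
\]
Each term $\Pi w_\varphi$ is a scalar multiple of the product of the links
$s_{a,i}$ with $(a,i)\in\varphi$ and of the elements $\sigma$ of the unmatched
members. The unmatched members lie outside the cover, so they are sound.
By~\eqref{eq:sol}, the term is supported on $\Sol_{\tau_c}(S)$. Hence $c$ is sound,
and so is $c'$. Therefore $s$ is sound.
\end{proof}

\paragraph*{Choosing the base graph}
Write $q=p^{d+1}$. Let $\rho$ be the largest prime such that
$\Delta=\mathrm{SL}_2(\F_\rho)$ satisfies $12|\Delta|\le p^d$. By Bertrand's
postulate, $|\Delta|=\Theta(q)$. Let
\[ a_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
a_2=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\Sigma=\{1,a_1^{\pm1},a_2^{\pm1}\}. \]
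For a function $F\colon\Delta\to\mathbb R$, let $\mathsf LF(g)$ and $\mathsf RF(g)$
be the averages of $F(ag)$ and of $F(ga)$ over $a\in\Sigma$. We use the following
consequence of Selberg's theorem~\cite[Section~4.4]{Lu}: there is a constant
$0<\lambda<1$, independent of $\rho$, such that $\mathsf L$ and $\mathsf R$ have
$L^2$-norm at most $\lambda$ on the functions of mean zero.

Form the $8$-regular multigraph on $\Delta$ with edges $\{g,a_ig\}$ and
$\{g,ga_i\}$ for $g\in\Delta$ and $i=1,2$. Replace each vertex $g$ by a cycle of
length eight, attaching one incident edge to each vertex of the cycle. The result
is the cubic graph $G_q=(V,E)$, with $|E|=12|\Delta|\le p^d$. Choose a vertex $v_g$
on the cycle of $g$. For $a,b\in\Sigma$, the distance from $v_g$ to $v_{agb}$ is at
most $14$.

Adding edges and replacing vertices by cycles of bounded length preserves
expansion. So there is an absolute constant $h>0$ such that at least $h|W|$ edges
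leave every set $W$ of at most $|V|/2$ vertices. Let $|S|<h|V|/3$. If all components
of $G_q-S$ had at most $|V|/2$ vertices, some union of components would have between
$|V|/3$ and $|V|/2$ vertices, which is impossible. Thus $S$ has a giant, and at most
$|S|/h$ vertices lie outside it. We put $K=\lfloor\kappa|\Delta|\rfloor$, where
$0<\kappa<h$ is a constant to be fixed below.

\paragraph*{Constructing the blurer}
For each level $j\le d$, each sign and each $g\in\Delta$, we define a random node
of charge $\pm p^j$, said to be \emph{anchored at $g$}. For $a,b\in\Sigma$ and
level-$j$ nodes of opposite signs anchored at $g$ and at $agb$, we also define a
random link, called a \emph{hop} from $g$ of type $(a,b)$. The construction uses
positive integers $t_0,t_1,\dots$ that are fixed below.

At level $0$, the node has $\tau=\pm\one_{v_g}$ and $\sigma=[0]$. A hop is $[x]$,
where $x$ is the unit flow along a fixed shortest path from the vertex of the
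positive node to that of the negative node.

For level $j+1$ let $t=t_j$. A \emph{member at $g$} is obtained by choosing
independent uniform words $\alpha,\beta\in\Sigma^t$ and then a random level-$j$ node
anchored at $\alpha g\beta$. Consider members of opposite signs at $g$ and at $agb$,
with words $\alpha,\beta$ and $\alpha',\beta'$. Their anchors are joined by the walk
\begin{equation}\label{eq:walk}
\alpha g\beta\ \leadsto\ g\beta\ \to\ ag\beta\ \leadsto\ \alpha'ag\beta\ \leadsto\
\alpha'ag\ \to\ \alpha'agb\ \leadsto\ \alpha'agb\beta'\ \to\ \alpha'agb\beta'.
\end{equation}
Each arrow $\leadsto$ removes or adds $t$ letters, one at a time. The last step is
trivial and makes the length $L=4t+3$ odd. Place fresh independent level-$j$ nodes
of alternating signs at the inner points of the walk. Join consecutive nodes by
fresh level-$j$ hops, and apply Lemma~\ref{lem:chain}. We call the result a
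\emph{long link} from $g$ of type $(a,b)$.

A node of level $j+1$ anchored at $g$ is a committee of independent members at $g$.
Its holes have the sign of the node, its pigeons have the opposite sign, and they
are joined by long links of type $(1,1)$. A hop of type $(a,b)$ between two such
committees is the link $s$ of Lemma~\ref{lem:committee}, with long links of type
$(a,b)$ as cross links. Every long link uses its own fresh randomness.

Fix a small set $S$. Let $F_j(g)$ be the probability that a level-$j$ hop from $g$,
between two independent random nodes, is unsound, maximised over the type and the
signs. Let $\varepsilon_j$ be the mean of $F_j$ over $\Delta$.

\begin{lemma}\label{lem:recurrence}
There is a constant $C$, depending only on $p$, such that
\[ \varepsilon_0\le C\kappa,\qquad
\varepsilon_{j+1}\le C\big((t_j\varepsilon_j)^p+t_j\lambda^{t_j}\big). \]
\end{lemma}

\begin{proof}
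A level-$0$ node is sound if its vertex lies in the giant. Hence every level-$0$ hop
from $g$ is sound if $v_g$ lies in the giant and no edge of $S$ is within distance
$14$ of $v_g$. This fails for only $O(|S|)$ elements $g$, which gives the first
bound.

For the second, let $P(g)$ be the probability that a long link from $g$, between two
independent members, is unsound, again maximised over the type and the signs. Once
the four words are fixed, a hop of~\eqref{eq:walk} that starts at $g'$ is unsound
with probability at most $F_j(g')$.

Each of the first $2t+1$ hops starts at a point $\gamma g\beta$, where $\gamma$ is
determined by $\alpha,\alpha',a$. Averaging over $\beta$ gives the bound
$\mathsf R^tF_j(\gamma g)$. Each remaining hop starts at a point $\alpha'ag\gamma$,
where $\gamma$ is determined by $\beta,\beta',b$. Averaging over $\alpha'$ gives the
bound $\mathsf L^tF_j(ag\gamma)$. Since $0\le F_j\le1$, the functions
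$|\mathsf R^tF_j-\varepsilon_j|$ and $|\mathsf L^tF_j-\varepsilon_j|$ have mean at
most $\lambda^t$. So do all averages of their translates. Summing over the $L$ hops,
and summing the error terms over the $25$ types, we obtain
\[ P(g)\le L\varepsilon_j+\delta(g) \]
for a function $\delta\ge0$ of mean at most $25L\lambda^t$. Distinguish whether or
not $\delta(g)\le L\varepsilon_j$, and use $P(g)\le1$. This gives
\begin{equation}\label{eq:power}
P(g)^p\le(2L\varepsilon_j)^p+2\delta(g).
\end{equation}

The constituents of a level-$(j+1)$ hop from $g$ of type $(a,b)$ are long links from
$g$ or from $agb$. For fixed $g$, constituents with pairwise disjoint ends depend on
disjoint sets of random choices, so they are independent. By
Lemma~\ref{lem:committee} and a union bound,
\[ F_{j+1}(g)\le(2p-1)^{2p}\sum_{a,b\in\Sigma}P(agb)^p. \]
Now take the mean over $g$ and apply~\eqref{eq:power}.
\end{proof}

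\begin{lemma}\label{lem:blurer}
For a suitable $\kappa>0$ depending only on $p$, every $\tau$ with $|\tau|=q/p$ has
a $K$-blurer over $G_q$.
\end{lemma}

\begin{proof}
For a constant $M\ge1$ put $x_j=M(p^j+j+2)$ and
$t_j=\lceil px_j/\ln(1/\lambda)\rceil$. If $\varepsilon_j\le e^{-x_j}$, then
Lemma~\ref{lem:recurrence} gives $\varepsilon_{j+1}\le C'x_j^pe^{-px_j}$, where $C'$
depends only on $p$. We have
\[ px_j-x_{j+1}\ge M(j+1),\qquad
\ln(C'x_j^p)\le\ln C'+p\ln(4M)+jp\ln p. \]
Fix $M$ so large that $M\ge\ln C'+p\ln(4M)$ and $M\ge p\ln p$. Then
$\varepsilon_j\le e^{-x_j}$ implies $\varepsilon_{j+1}\le e^{-x_{j+1}}$. Next fix
$\kappa$ so small that $C\kappa\le e^{-x_0}$. By induction,
$\varepsilon_d\le e^{-p^d}\le e^{-|E|}$ for every small $S$.

Choose $g$ uniformly, and then a random positive node $c$ of level $d$ anchored at
$g$. This distribution does not depend on $S$. Every link with an unsound end is
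unsound, so $c$ is unsound for a given $S$ with probability at most $e^{-|E|}$.
There are at most $2^{|E|}$ small sets. Hence some $c$ is sound for all of them,
and $\sigma_c$ is a $K$-blurer for $\tau_c$. Finally, $|\tau_c|=p^d=|\tau|$, so
$\tau=\tau_c+\partial x$ for some $x$. By~\eqref{eq:sol}, $[x]\sigma_c$ is a
$K$-blurer for $\tau$.
\end{proof}

Since $K=\Theta(q)$, Lemmas~\ref{lem:game} and~\ref{lem:blurer} prove
Theorem~\ref{thm:main}(b).

\section{Matching upper bounds for Abelian colours}\label{sec:upper}

In view of~\cite{CFI} one might hope that other Abelian groups, gadgets or base
graphs would give a linear lower bound. We show that they can improve
Theorem~\ref{thm:im} by at most a constant factor. A sentence \emph{identifies}
$\mfA$ if its finite models are exactly the structures isomorphic to $\mfA$.

\begin{theorem}\label{thm:upper}
Let $\mfA$ be a structure with Abelian colours, $n$ elements and relations of arity
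at most $r$, where $r\ge2$.
\begin{enumerate}[(a)]
\item $\mfA$ is identified by an $\FOR$-sentence with $O(n^{1/2}+r)$ variables.
\item If $r=2$, then $O(n^{1/3})$ variables suffice.
\item If the exponents of all colour groups divide a power $q$ of a prime $p$, then
$\mfA$ is identified by an $\FOR_p$-sentence with $O(q+r)$ variables.
\end{enumerate}
\end{theorem}

Combine this with Theorem~\ref{thm:im} and~\eqref{eq:fpr}. The number of variables
needed to identify all structures with Abelian colours and at most $n$ elements is
then $\Theta(n^{1/3})$ for arity two, and $\Theta(n^{1/2})$ for every fixed arity
$r\ge3$. This holds for rank logic and for the invertible-map game alike. Part (c)
implies Theorem~\ref{thm:main}(c), since the classes and translations of $\mfA_\tau$
are first-order definable with three variables.

\paragraph*{A definable linear system}
A first-order sentence with three variables expresses that the named relations of a
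structure $\mfB$ form a partition into classes with regular actions of the groups
$\Gamma_i$. Let $\mfB$ satisfy it, and fix origins $o_i\in C_i^{\mfA}$. The
bijections that respect the actions are the maps $o_i+\gamma\mapsto x_i+\gamma$ with
$x\in X=\prod_iC_i^{\mfB}$. After choosing origins in $\mfB$ as well, we identify $X$
with $\prod_i\Gamma_i$.

For a set $T$ of at most $r$ indices, let $Z_T$ consist of those $x|_T$ that give an
isomorphism between the substructures induced on the classes in $T$. This set is empty
or a coset of a subgroup $K_T\le\prod_{i\in T}\Gamma_i$. We have $\mfA\cong\mfB$
exactly when some $x\in X$ satisfies all the constraints $x|_T\in Z_T$.

For $D\ge r$, consider the following linear system $\mathcal L_{p,D}$ over $\F_p$. It
has an unknown $y_b$ for each partial assignment $b$ to at most $D$ coordinates. Its
equations are $y_\emptyset=1$, the equations $y_b=0$ for all $b$ that violate a
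constraint, and
\[ y_b=\sum_{a\in C_i^{\mfB}}y_{b\cup\{i\mapsto a\}}
\qquad\text{for }|b|<D\text{ and }i\notin\operatorname{dom}b. \]
Its solutions are the designs of Nullstellensatz proof complexity. The system is
solvable if $\mfA\cong\mfB$. Partial assignments are represented by $D$-tuples of
elements of $\mfB$, with additional equations to identify different representations.
For fixed $\mfA$, the violation of a constraint is a first-order property with
$O(D)$ variables. So the system is definable in $\mfB$ with $O(D)$ variables, and its
solvability is expressed by comparing two ranks. It now suffices to show that if
$\mfA\not\cong\mfB$, then $\mathcal L_{p,D}$ is unsolvable for some prime $p$ dividing
some $|\Gamma_i|$, with $D$ of the claimed order.

A solution $y$ defines a linear functional $\mathbb E$ on the span of the functions
$X\to\F_p$ that depend on at most $D$ coordinates. It sends the indicator function of
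$b$ to $y_b$. To see that it is well defined, note that the indicators of the
assignments without zero entries form a basis. The displayed equations then give the
correct value on all other indicators.

\paragraph*{Refuting non-isomorphism}
Assume that $\mfA\not\cong\mfB$. If some $Z_T$ is empty, then $\mathcal L_{p,D}$ is
unsolvable for every $p$; we include the prime of part (c), or the prime $2$, in the
sentence in any case. So assume that all $Z_T$ are cosets. They define an element of
$\bigoplus_T(\prod_{i\in T}\Gamma_i)/K_T$ that lies outside the image of $X$. Some
character of prime-power order vanishes on this image but not on that element. Its
components give a prime $p$ dividing some $|\Gamma_i|$, a power $Q$ of $p$, and affine
maps $\alpha_T\colon X\to\Z_Q$ with the following properties. Each $\alpha_T$ depends
only on $x|_T$ and vanishes on $Z_T$, and
\begin{equation}\label{eq:certificate}
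\sum_T\alpha_T\ \text{ is a non-zero constant }c.
\end{equation}
Suppose for a contradiction that $\mathcal L_{p,D}$ is solvable, and let $\mathbb E$
be the corresponding functional.

Let $\theta$ be a power of $p$. By embedding $\Z_Q$ in a larger cyclic group we may
assume $\theta\le Q$. An affine map $\beta=\beta(0)+\sum_i\chi_i(x_i)$ is
\emph{heavy at $i$} if $\theta\chi_i\ne0$. In the ring $\Lambda=\F_p[z]/(z^Q)$ the
element $1+z$ has order exactly $Q$. We extend $\mathbb E$ by $\Lambda$-linearity and
put
\[ \Phi(\beta)=\mathbb E\big[(1+z)^{\beta(x)}\big] \]
whenever this is defined. The next lemma rests on the familiar fact that addition
modulo a power of $p$ has low degree over $\F_p$.

\begin{lemma}\label{lem:step}
Let $\beta$ be heavy at no more than $w$ coordinates, where $w+\theta+r\le D$. Then
$\Phi(\beta+a\alpha_T)$ and $\Phi(\beta)$ are defined and equal, for all $T$ and all
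integers $a$.
\end{lemma}

\begin{proof}
If $\beta$ is not heavy at $i$, then the values of $\chi_i$ are multiples of
$Q/\theta$. So $(1+z)^{\chi_i(x_i)}=1+z^{Q/\theta}g_i(x_i)$ for some function $g_i$.
When we multiply out, all products of $\theta$ or more of the terms
$z^{Q/\theta}g_i$ vanish. Hence $(1+z)^\beta$ is a sum of functions that each depend
on fewer than $w+\theta$ coordinates. Multiply such a function by
$(1+z)^{a\alpha_T}-1$. The product is a $\Lambda$-linear combination of indicators of
assignments to at most $D$ coordinates that violate $Z_T$. So $\mathbb E$ vanishes on
it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In each case we show that $\Phi(c)=\Phi(0)$. This says that $(1+z)^c=1$, which
contradicts $c\ne0$.

For (c), take $\theta=q$ and $D=q+r$. No map is heavy anywhere. Add the terms
of~\eqref{eq:certificate} one at a time and apply Lemma~\ref{lem:step}.

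For (a), let $\theta$ be the largest power of $p$ with $\theta\le n^{1/2}$. If a map
is heavy at $i$, then $|\Gamma_i|\ge p\theta>n^{1/2}$. There are fewer than $n^{1/2}$
such $i$. So the same argument works with $D=\lceil2n^{1/2}\rceil+r$.

For (b), let $\theta$ be the largest power of $p$ with $\theta\le n^{1/3}$. Call $i$
\emph{narrow} if the $p$-group $\theta\cdot\operatorname{Hom}(\Gamma_i,\Z_Q)$ is
cyclic. Otherwise $|\Gamma_i|\ge(p\theta)^2>n^{2/3}$, so fewer than $n^{1/3}$ indices
are not narrow. The \emph{width} of an affine map is the number of narrow indices at
which it is heavy. Put
\[ R=\lfloor\log_{3/2}n\rfloor+1,\qquad D=\lceil2n^{1/3}\rceil+4R+2. \]
Call $\alpha$ \emph{$w$-neutral} if $\Phi(\beta+a\alpha)=\Phi(\beta)$ for all
integers $a$ and all $\beta$ of width at most $w$. By Lemma~\ref{lem:step}, the maps
$\alpha_T$ form a list of $4R$-neutral maps of width at most two whose sum is $c$.

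Consider any list of $w$-neutral maps of width at most two with sum $c$, where
$w\ge4$. Let $J$ be the set of narrow indices at which some member is heavy. We
construct such a list for $w-4$ in which $J$ has lost at least a third of its
elements.

For each $i\in J$ choose a member $\alpha^{(i)}$ for which $\theta\chi_i$ has maximal
order. As $i$ is narrow, the component $\theta\chi_i$ of every member is a multiple of
that of $\alpha^{(i)}$. Join $i$ to the other narrow index at which $\alpha^{(i)}$ is
heavy, if there is one. Every subgraph of the resulting graph on $J$ has at most as
many edges as vertices, so the graph is $3$-colourable. Choose an independent set
$J_0$ with $|J_0|\ge|J|/3$.

From each member $\alpha$ subtract a multiple of $\alpha^{(i)}$, for each $i\in J_0$
at which $\alpha$ is heavy, so as to cancel its component $\theta\chi_i$. Since $J_0$
is independent, the new map is heavy nowhere on $J_0$. It still has width at most
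two, since each subtraction removes one heavy narrow index and introduces at most
one. It is a sum of at most three multiples of old members, so it is $(w-4)$-neutral.
Next, for each $i\in J_0$, append the total multiple of $\alpha^{(i)}$ that was
subtracted. This restores the sum $c$. The appended map is not heavy at $i$ either,
because the sum is constant and no other member is heavy at $i$. So the new list is
as required.

After $R$ rounds we have a list of $0$-neutral maps of width zero with sum $c$.
Adding them one at a time gives $\Phi(c)=\Phi(0)$.
\end{proof}

\section{Discussion}

Rank logic, and every other extension of fixed-point logic by linear-algebraic
operators over finite fields, needs $\Omega(n^{1/3})$ variables on graphs and
$\Omega(n^{1/2})$ variables on ternary structures. In particular, the invertible-map
test of polylogarithmic dimension, left as a possibility in~\cite{DGP}, does not
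decide graph isomorphism. For each fixed prime $p$, the cost of detecting a twist
over $\Z_{p^i}$ is $\Theta(p^i)$ variables, and this cost is already attained on base
graphs of size $O(p^i)$.

For structures with Abelian colours the two exponents are final. For arbitrary
structures we have not determined the right order of magnitude, and our results do
not exclude a linear lower bound. By Theorem~\ref{thm:upper}, any asymptotic
improvement of Theorem~\ref{thm:im} would need structures without Abelian colours.
Colour classes carrying non-Abelian $p$-groups are the natural next case.

Finally, the sentences of Section~\ref{sec:upper} use rank operators only to test
the solvability of linear systems. Our results therefore do not bear on the question
from~\cite{GP} whether rank operators are stronger than solvability quantifiers in
the presence of counting and fixed points.

\end{document}
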